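\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Complete regular dessins and commuting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(m,n)$-complete regular dessin is a cellular embedding of the
$2$-coloured graph $K_{m,n}$ in a closed oriented surface whose colour- and
orientation-preserving automorphisms are transitive on the edges. Feng, Hu,
Nedela, \v{S}koviera and Wang proved that these dessins correspond
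bijectively to exact bicyclic groups with distinguished generators, and to
reciprocal pairs of skew-morphisms of $\Z_n$ and $\Z_m$. We give a short
self-contained proof of their theorem. The main observation is that
reciprocity amounts to a single equation $\alpha\delta=\delta\alpha$ between
two explicit permutations of $\Z_n\times\Z_m$. The proof needs no induction
and no property of skew-morphisms other than their definition. We also give
an elementary proof of the principal application, which determines the pairs
$(m,n)$ admitting only one complete regular dessin.
\end{abstract}

\section{Introduction}

A \textit{dessin} is a finite connected graph, with vertices properly
coloured black and white, drawn on a closed oriented surface so that all
faces are open discs. It is \textit{regular} if any edge can be carried to
any other by an automorphism preserving the colours and the orientation. It
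is \textit{$(m,n)$-complete} if its graph is $K_{m,n}$, with black vertices
of valency $m$ and white vertices of valency~$n$.

Complete regular dessins have two algebraic descriptions. The first goes
back to Jones, Nedela and \v{S}koviera~\cite{JNS}. It uses \textit{exact
bicyclic groups}, the products of two cyclic subgroups with trivial
intersection. The second uses skew-morphisms, which Jajcay and
\v{S}ir\'a\v{n}~\cite{JS} introduced in their work on regular Cayley maps.
Feng, Hu, Nedela, \v{S}koviera and Wang~\cite[Theorem~5]{FHNSW} proved that
isomorphism classes of $(m,n)$-complete regular dessins, equivalence classes
of exact bicyclic groups with distinguished generators of orders $m$ and
$n$, and \textit{reciprocal} pairs of skew-morphisms of $\Z_n$ and $\Z_m$ are
in one-to-one correspondence. Reciprocal pairs have since been used to study
reflexible dessins~\cite{HK} and quotients of skew-morphisms~\cite{Ba}; for
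recent classification results by way of bicyclic groups see~\cite{Hu}.

The purpose of this paper is to give a simpler proof of that correspondence.
The difficulty lies in building a group from a reciprocal pair. The proof
in~\cite{FHNSW} defines two permutations $a$ and $b$ of the $m+n$ vertices
and reduces the equality
$\langle a\rangle\langle b\rangle=\langle b\rangle\langle a\rangle$ to four
identities. Two of them require an inductive formula for the powers of a
skew-morphism, a lemma on its orbits, a divisibility property of sums of its
power function, and a telescoping congruence.

There are also general constructions of exact products, but their hypotheses
would first have to be derived from reciprocity. The Zappa--Sz\'ep product
(see~\cite{ACIM}) asks for compatibility identities for all powers of both
permutations. The extension theorem of Hu and Jajcay~\cite[Theorem~1.1]{HJ}
asks for a summation identity for the power function, and its proof checks
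associativity by manipulating such sums. The idea of encoding an exact
bicyclic group by two permutations is already present in the
\textit{conjugate special substitutions} of Douglas~\cite{Do}, for which we
rely on the account in~\cite{ACIM}.

We work on the $mn$ edges instead, and write down four permutations: two
intended as left translations of the group, and two as right translations.
That the former commute with the latter is obvious in three of the four
cases. In the fourth, the two coordinates of the required equation are
instances of the two identities defining reciprocity. Since commuting
transitive groups are regular, this produces the group, and none of the
auxiliary results listed above is needed. The general device is classical.
Van der Waerden~\cite{vdW} constructed groups by letting generators permute
normal forms, and commuting left and right operators appear in the standard
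construction of Hecke algebras~\cite[Chapter~7]{Hum}. Our contribution is the
observation that reciprocity is exactly the commutation which this device
requires.

Section~2 treats the passage from dessins to groups. Section~3 contains the
new argument and the correspondence itself, Theorem~\ref{thm:main}. The last
two sections are not needed for that theorem. In Section~4 we reprove the
uniqueness criterion of \cite{FL} and \cite{FHNSW}, and in Section~5 we
specialise the construction to symmetric dessins.

\section{Dessins and bicyclic triples}

We use the customary combinatorial description of
dessins~\cite[Chapter~1]{LZ}. A dessin is a triple
$\D=(\Omega;\rho,\lambda)$, where $\Omega$ is a non-empty finite set of
edges and the permutations $\rho$ and $\lambda$ generate a transitive group
on~$\Omega$. The cycles of $\rho$ are the black vertices and those of
$\lambda$ are the white vertices. An isomorphism is a bijection of edge sets
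respecting both permutations, and $\D$ is regular when $\Aut(\D)$ is
transitive. Permutations are composed from right to left.

The following familiar fact will be used twice.
\begin{itemize}
\item[$(*)$] \textit{A permutation $g$ which centralises a transitive group
$H$ is determined by its value at any one point $e$.}
\end{itemize}
Indeed, every point has the form $h(e)$ with $h\in H$, and $g(h(e))=h(g(e))$.

Consider triples $(G;a,b)$ in which $G$ is a finite group generated by $a$
and $b$, and write $A=\langle a\rangle$ and $B=\langle b\rangle$. Two
triples are \textit{equivalent} if some group isomorphism takes the first
ordered pair of generators to the second. An \textit{exact $(m,n)$-bicyclic
triple} is one with
\[
|a|=m,\qquad |b|=n,\qquad G=AB,\qquad A\cap B=1.
\]
Taking inverses shows that $G=AB$ is the same condition as $G=BA$. The next
result is due to Jones, Nedela and \v{S}koviera~\cite{JNS}, and the proof is
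the standard one.

\begin{theorem}\label{thm:dessins}
Isomorphism classes of $(m,n)$-complete regular dessins correspond
bijectively to equivalence classes of exact $(m,n)$-bicyclic triples.
\end{theorem}

\begin{proof}
A triple $(G;a,b)$ defines a dessin with $\Omega=G$, $\rho(g)=ga$ and
$\lambda(g)=gb$. It is regular, because left translations are automorphisms.
Every regular dessin $\D$ arises in this way. Fix an edge $e$ and put
$G=\Aut(\D)$. By $(*)$, the map $g\mapsto g(e)$ is a bijection $G\to\Omega$.
If $a,b\in G$ correspond to $\rho(e)$ and $\lambda(e)$, then
$\rho(g(e))=ga(e)$ and $\lambda(g(e))=gb(e)$, and the transitivity of
$\langle\rho,\lambda\rangle$ gives $G=\langle a,b\rangle$.

Equivalent triples define isomorphic dessins. Conversely, an isomorphism
between the dessins of $(G_1;a_1,b_1)$ and $(G_2;a_2,b_2)$, followed by a
suitable left translation, sends $1$ to $1$. It then sends each word in
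$a_1,b_1$ to the same word in $a_2,b_2$, so it is an equivalence of triples.

Finally, the black and white vertices are the left cosets of $A$ and $B$, of
valencies $|a|$ and $|b|$. In view of the left translations, the graph is
complete bipartite if and only if $|A\cap gB|=1$ for all $g\in G$. These
intersections are all non-empty precisely when $G=AB$, and each non-empty
one is a coset of $A\cap B$.
\end{proof}

\section{Reciprocal pairs}

A \textit{skew-morphism} of $\Z_n$ is a permutation $\varphi$ fixing $0$
such that $\varphi(x+u)=\varphi(x)+\varphi^{\pi(x)}(u)$ for all
$x,u\in\Z_n$, where the exponent $\pi(x)$ depends only on~$x$. Any such
$\pi$ is a \textit{power function} of $\varphi$. The following is
Definition~1 of~\cite{FHNSW} written out in full, with $\psi$ in place
of~$\varphi^*$.

\begin{definition}\label{def:rec}
Let $\varphi$ and $\psi$ be permutations of $\Z_n$ and $\Z_m$, respectively,
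with
\begin{equation}\label{eq:basic}
\varphi(0)=0,\qquad \psi(0)=0,\qquad \varphi^m=\id,\qquad \psi^n=\id.
\end{equation}
Exponents of $\varphi$ may then be read in $\Z_m$ and those of $\psi$ in
$\Z_n$, so we can define $\pi\colon\Z_n\to\Z_m$ and $\pi^*\colon\Z_m\to\Z_n$
by
\begin{equation}\label{eq:pi}
\pi(x)=-\psi^{-x}(-1),\qquad \pi^*(y)=-\varphi^{-y}(-1).
\end{equation}
We call $(\varphi,\psi)$ an \textit{$(m,n)$-reciprocal pair of
skew-morphisms} if
\begin{equation}\label{eq:skew}
\varphi(x+u)=\varphi(x)+\varphi^{\pi(x)}(u),\qquad
\psi(y+v)=\psi(y)+\psi^{\pi^*(y)}(v)
\end{equation}
for all $x,u\in\Z_n$ and $y,v\in\Z_m$.
\end{definition}

Let $(G;a,b)$ be an exact $(m,n)$-bicyclic triple. The distinct left cosets
of $A$ are the $b^xA$ with $x\in\Z_n$, and those of $B$ are the $a^yB$ with
$y\in\Z_m$. As in Kov\'acs and Nedela~\cite{KN}, we read off permutations
$\varphi$ and $\psi$ from the action on cosets:
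\begin{equation}\label{eq:induced}
a\cdot b^xA=b^{\varphi(x)}A,\qquad b\cdot a^yB=a^{\psi(y)}B.
\end{equation}
We say that the triple \textit{induces} the pair $(\varphi,\psi)$. This is
the same pair as the one attached to the triple in~\cite{FHNSW}.

\begin{proposition}\label{prop:forward}
The pair induced by an exact $(m,n)$-bicyclic triple $(G;a,b)$ is
$(m,n)$-reciprocal, and for all $x\in\Z_n$ and $y\in\Z_m$ we have
\begin{equation}\label{eq:rules}
ab^x=b^{\varphi(x)}a^{\pi(x)},\qquad ba^y=a^{\psi(y)}b^{\pi^*(y)}.
\end{equation}
\end{proposition}

\begin{proof}
Conditions \eqref{eq:basic} hold because $aA=A$, $bB=B$ and $a^m=b^n=1$.
Given $x$, we have $ab^x=b^{\varphi(x)}a^k$ for some $k\in\Z_m$. Applying
both sides to the coset $b^uA$ gives
\[
\varphi(x+u)=\varphi(x)+\varphi^k(u).
\]
Applying their inverses to the coset $B$ gives $b^{-x}a^{-1}B=a^{-k}B$, that
is, $\psi^{-x}(-1)=-k$. Hence $k=\pi(x)$, which proves the first identities
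in \eqref{eq:skew} and \eqref{eq:rules}. The second ones follow by
exchanging the roles of $a$ and $b$.
\end{proof}

For the converse we need to know what the translations of $G$ should look
like. Label the element $b^xa^{-y}$ by the point $(x,y)$ of
$\Omega=\Z_n\times\Z_m$. By \eqref{eq:rules},
\[
a\cdot b^xa^{-y}=b^{\varphi(x)}a^{\pi(x)-y},\qquad
b^xa^{-y}\cdot b^{-1}=b^{x-\pi^*(y)}a^{-\psi(y)}.
\]
Thus the left translations by $a$ and $b$, and the right translations by
$a^{-1}$ and $b^{-1}$, are respectively
\begin{equation}\label{eq:four}
\begin{aligned}
\alpha(x,y)&=(\varphi(x),\,y-\pi(x)),\qquad&
\beta(x,y)&=(x+1,\,y),\\
\gamma(x,y)&=(x,\,y+1),&
\delta(x,y)&=(x-\pi^*(y),\,\psi(y)).
\end{aligned}
\end{equation}
These formulae no longer mention the group. They define four permutations of
$\Omega$ for any pair of permutations satisfying \eqref{eq:basic}.

\begin{proposition}\label{prop:converse}
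Let $(\varphi,\psi)$ be an $(m,n)$-reciprocal pair, define $\alpha$ and
$\beta$ by \eqref{eq:four}, and put $G=\langle\alpha,\beta\rangle$. Then
$(G;\alpha,\beta)$ is an exact $(m,n)$-bicyclic triple which induces
$(\varphi,\psi)$.
\end{proposition}

\begin{proof}
We first show that $G$ centralises $H=\langle\gamma,\delta\rangle$. It is
clear from \eqref{eq:four} that the shift $\gamma$ commutes with $\alpha$
and $\beta$, and that the shift $\beta$ commutes with~$\delta$. To compare
$\alpha\delta$ with $\delta\alpha$ at a point $(x,y)$, put $u=-\pi^*(y)$ and
$v=-\pi(x)$. By \eqref{eq:pi},
\[
-\pi(x+u)=\psi^{-u}\bigl(\psi^{-x}(-1)\bigr)=\psi^{\pi^*(y)}(v),
\]
and likewise $-\pi^*(y+v)=\varphi^{\pi(x)}(u)$. Therefore
\begin{align*}
\alpha\delta(x,y)&=\alpha(x+u,\,\psi(y))
  =\bigl(\varphi(x+u),\ \psi(y)+\psi^{\pi^*(y)}(v)\bigr),\\
\delta\alpha(x,y)&=\delta(\varphi(x),\,y+v)
  =\bigl(\varphi(x)+\varphi^{\pi(x)}(u),\ \psi(y+v)\bigr),
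\end{align*}
and these two points are equal by \eqref{eq:skew}.

Next let $e=(0,0)$. Since $\pi(0)=1$ and $\pi^*(0)=1$, we have
$\alpha(0,y)=(0,y-1)$ and $\delta(x,0)=(x-1,0)$. So for all integers $i$ and
$j$,
\begin{equation}\label{eq:orbit}
\beta^i\alpha^{-j}(e)=(i,j)=\gamma^j\delta^{-i}(e).
\end{equation}
In particular $H$ is transitive, and by $(*)$ an element of $G$ is
determined by its value at~$e$. Now \eqref{eq:orbit} shows that every
element of $G$ has the form $\beta^i\alpha^{-j}$, and that this product is
the identity if and only if $n\mid i$ and $m\mid j$. In other words,
$(G;\alpha,\beta)$ is an exact $(m,n)$-bicyclic triple.

To find the induced pair we evaluate at $e$ again. As
$\beta^{-1}(e)=\delta(e)$, we get
\begin{align*}
\alpha\beta^x(e)&=\alpha(x,0)=(\varphi(x),\,-\pi(x)),\\
(\beta\alpha^y)^{-1}(e)&=\alpha^{-y}\delta(e)=\delta\alpha^{-y}(e)
   =\delta(0,y)=(-\pi^*(y),\,\psi(y)).
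\end{align*}
By \eqref{eq:orbit}, it follows that
$\alpha\beta^x=\beta^{\varphi(x)}\alpha^{\pi(x)}$ and
$\beta\alpha^y=\alpha^{\psi(y)}\beta^{\pi^*(y)}$. Hence the triple induces
$(\varphi,\psi)$.
\end{proof}

We can now prove the theorem of Feng, Hu, Nedela, \v{S}koviera and Wang.

\begin{theorem}\label{thm:main}
For all positive integers $m$ and $n$, the following three sets are in
one-to-one correspondence:
\begin{enumerate}
\item[\rm(i)] the isomorphism classes of $(m,n)$-complete regular dessins;
\item[\rm(ii)] the equivalence classes of exact $(m,n)$-bicyclic triples;
\item[\rm(iii)] the $(m,n)$-reciprocal pairs of skew-morphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dessins} matches (i) with (ii). Equivalent triples induce
the same pair by \eqref{eq:induced}, so Proposition~\ref{prop:forward} gives
a map from (ii) to (iii). It is surjective by
Proposition~\ref{prop:converse}. The left regular representation makes any
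exact triple $(G;a,b)$ equivalent to
$(\langle\alpha,\beta\rangle;\alpha,\beta)$, which by \eqref{eq:pi} and
\eqref{eq:four} depends only on the induced pair. So the map is also
injective.
\end{proof}

The argument yields a criterion for reciprocity and an explicit form of the
dessin.

\begin{corollary}\label{cor:commute}
Permutations $\varphi$ of $\Z_n$ and $\psi$ of $\Z_m$ satisfying
\eqref{eq:basic} form an $(m,n)$-reciprocal pair if and only if
$\alpha\delta=\delta\alpha$. In that case the corresponding dessin is
$(\Z_n\times\Z_m;\gamma^{-1},\delta^{-1})$.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:converse} derives
$\alpha\delta=\delta\alpha$ from \eqref{eq:skew} and makes no other use of
\eqref{eq:skew}. So if $\alpha\delta=\delta\alpha$, the pair is induced by an
exact triple, and it is reciprocal by Proposition~\ref{prop:forward}. The
right translations by the generators of that triple are $\gamma^{-1}$ and
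$\delta^{-1}$.
\end{proof}

\begin{remark}
Finiteness plays no part in the correspondence between (ii) and (iii). The
same proof applies when one or both cyclic factors are infinite, provided
that we record an infinite order as $0$ and put $\Z_0=\Z$.
\end{remark}

\section{The uniqueness theorem}

A pair $(m,n)$ is \textit{singular} if $\gcd(m,\phi(n))=\gcd(n,\phi(m))=1$,
where $\phi$ is Euler's function. Fan and Li~\cite{FL} showed that this
condition characterises the graphs $K_{m,n}$ with a unique orientable
edge-transitive embedding. Theorem~10 of~\cite{FHNSW} lists that
characterisation, quoted from~\cite{FL}, together with the five conditions
below.

The essential implication is (i)$\Rightarrow$(ii). It is proved
in~\cite{FHNSW} by means of the supersolvability of bicyclic groups, the
Schur--Zassenhaus theorem and the action of $\mathrm{GL}(2,p)$ on lines. It
suffices, however, to know that one of the two factors contains a
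non-trivial normal subgroup. This fact is classical (see \cite{Ito} and
\cite[VI.10]{Hup}), and we claim no novelty for the count that establishes
it below; the normality step also occurs in~\cite{ACIM}.

\begin{theorem}\label{thm:unique}
For positive integers $m$ and $n$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $(m,n)$ is singular;
\item[\rm(ii)] every group which is a product of cyclic subgroups of orders
$m$ and $n$ is abelian;
\item[\rm(iii)] every exact product of cyclic subgroups of orders $m$ and
$n$ is isomorphic to $\Z_m\times\Z_n$;
\item[\rm(iv)] $(\id,\id)$ is the only $(m,n)$-reciprocal pair;
\item[\rm(v)] $K_{m,n}$ underlies just one regular dessin, up to isomorphism
and exchange of colours.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $G=AB$, where $A=\langle a\rangle$ and
$B=\langle b\rangle$ have orders $m$ and~$n$. We use induction on $|G|$, for
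all singular pairs at once. We may assume that $m\ge n$, and that
$b\notin A$, since otherwise $G$ is cyclic. Then $1\notin AbA$, so
$|AbA|<|G|\le|A|^2$. Hence $sbt=s'bt'$ for two different pairs $(s,t)$ and
$(s',t')$ in $A\times A$. The element $c=s'^{-1}s$ of $A$ is non-trivial,
and $b^{-1}cb=t't^{-1}\in A$. Since $A$ has at most one subgroup of each
order, $b$ normalises $N=\langle c\rangle$, and so $N$ is normal in $G$.

The group $G/N$ is a product of cyclic subgroups whose orders divide $m$ and
$n$. These orders again form a singular pair, because $d\mid k$ implies
$\phi(d)\mid\phi(k)$. By induction $G/N$ is abelian, and as $N\le A$, the
subgroup $A$ is normal in $G$. Conjugation by $b$ is now an automorphism of
$A$ whose order divides $\gcd(n,\phi(m))=1$. Thus $G$ is abelian.

The implication (ii)$\Rightarrow$(iii) is clear. An abelian triple induces
$(\id,\id)$, so Theorem~\ref{thm:main} gives
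(iii)$\Rightarrow$(iv)$\Rightarrow$(v).

(v)$\Rightarrow$(i). Suppose that $(m,n)$ is not singular; by symmetry, let
a prime $p$ divide both $n$ and $\phi(m)$. Then $\Z_m$ has an automorphism
of order~$p$, which defines a non-abelian semidirect product
$\Z_m\rtimes\Z_n$. This group and $\Z_m\times\Z_n$ give two
$(m,n)$-complete regular dessins with non-isomorphic automorphism groups.
Exchanging the colours does not alter the automorphism group, so (v) fails.
\end{proof}

\section{The symmetric case}

A dessin is \textit{symmetric} if exchanging its colours gives an isomorphic
dessin, and a skew-morphism $\varphi$ of $\Z_n$ is \textit{symmetric} if
$(\varphi,\varphi)$ is $(n,n)$-reciprocal. The exchange replaces $(G;a,b)$ by
$(G;b,a)$, and hence $(\varphi,\psi)$ by $(\psi,\varphi)$. As noted
in~\cite[Section~5]{FHNSW}, Theorem~\ref{thm:main} therefore matches
symmetric $(n,n)$-complete regular dessins with symmetric skew-morphisms of
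$\Z_n$. These can be recognised from the single permutation $\alpha$.

\begin{corollary}
Let $\varphi$ be a permutation of $\Z_n$ with $\varphi(0)=0$ and
$\varphi^n=\id$. Put $\alpha(x,y)=(\varphi(x),\,y+\varphi^{-x}(-1))$ and
$\tau(x,y)=(y,x)$. Then $\varphi$ is a symmetric skew-morphism if and only
if $\alpha$ commutes with $\tau\alpha\tau$.
\end{corollary}

\begin{proof}
For $\psi=\varphi$ we have $\delta=\tau\alpha\tau$, and
Corollary~\ref{cor:commute} applies.
\end{proof}

\begin{example}
The permutation $\varphi=(1\,3\,5\,7)$ of $\Z_8$, which appears
in~\cite[Section~5]{FHNSW}, is given by $\varphi(x)=x+2x^2$. Here
$\alpha(x,y)=(x+2x^2,\,y-2x-1)$, and both $\alpha\delta$ and $\delta\alpha$
send $(x,y)$ to
\[
(2x^2+5x-2y+1,\ 2y^2+5y-2x+1).
\]
Thus $\varphi$ is a symmetric skew-morphism. It is not an automorphism,
since $\varphi(2)\ne2\varphi(1)$.
\end{example}

\end{document}
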